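\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\kk}{\mathbf{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Irreducible symmetric forms and maximal rank]{An asymptotic Lefschetz theorem for irreducible symmetric forms in three and four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, multiplication by the sum of the variables has maximal rank on $\kk[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$. We show that for $n=3$ and $n=4$, every irreducible symmetric form has this property outside a short interval of middle degrees. For a form of degree $k$, the interval has length $O(k)$ when $n=3$ and $O(k+\sqrt{kd})$ when $n=4$. The proof in four variables uses Pfaffians of a pairing on syzygies in place of the Wronskian in the Mason--Stothers theorem.

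It follows that a Schur polynomial in three or four variables has asymptotically maximal rank if and only if it is irreducible. This answers an asymptotic version of a question of Jonsson Kling and Lundqvist. In five or more variables, irreducibility is no longer sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic zero and let
\[
A=\kk[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d),
\]
an algebra of socle degree $s=n(d-1)$. A form $f$ of degree $k$ is a \emph{maximal rank element} on $A$ if each of the maps
\begin{equation}\label{eq:mult}
\cdot f:A_i\to A_{i+k}
\end{equation}
is injective or surjective. The study of the Lefschetz properties goes back to the theorem of Stanley \cite{Stanley} and Watanabe \cite{Watanabe} that the powers of $x_1+\cdots+x_n$ are such elements. By semicontinuity, so is a general form. This says nothing about any other given form, and the proofs, by the hard Lefschetz theorem or by representations of $\mathfrak{sl}_2$, are tied to linear forms.

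Jonsson Kling and Lundqvist \cite{JL} asked what happens for other symmetric polynomials. They settled the cases of the power sums and of the Schur polynomials in two variables. Their main open problem \cite[Question 7.1]{JL} is the classification for all Schur polynomials, and they suggest studying it for a fixed polynomial and large $d$. We say that $f$ has \emph{asymptotically maximal rank} if the number of degrees $i$ in which \eqref{eq:mult} fails to have maximal rank is $o(d)$ as $d\to\infty$.

Our main result is that every irreducible symmetric form in three or four variables has asymptotically maximal rank. More precisely, for every $d$, the map \eqref{eq:mult} has maximal rank whenever
\begin{equation}\label{eq:window}
|2i+k-s|\ \geq\
\begin{cases}
2k-2 & \text{if } n=3,\\
4\sqrt{kd}+k-4 & \text{if } n=4.
\end{cases}
\end{equation}
Nothing is assumed about the singularities of the hypersurface $f=0$, or about how it meets the coordinate hyperplanes. Neither irreducibility nor symmetry can be dropped, and for every $n\geq5$ there is an irreducible symmetric form without asymptotically maximal rank. We do not determine the rank in the remaining middle degrees. In particular, we do not prove the exact description in three variables proposed in \cite[Conjecture 7.2]{JL}.

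The function $d\mapsto\dim_\kk A/(f)$ is the generalized Hilbert--Kunz function of Conca \cite{Conca}. Buchweitz and Chen \cite{BC} showed that it is bounded below, asymptotically, by $\frac34kd^2$ for $n=3$ and by $\frac23kd^3$ for $n=4$. They also proved that the Cayley cubic $e_3(x_1,\dots,x_4)$ is a maximal rank element for all $d$. Power sums have been treated in this setting by Gessel and Monsky \cite{GM}, by Kustin, Rahmati and Vraciu \cite{KRV}, and by Kustin, R.G. and Vraciu \cite{KRGV}. These computations depend on the particular shape of the equation. Our result shows that all irreducible symmetric forms attain the asymptotic bounds of Buchweitz and Chen.

In three variables the proof is the Wronskian argument behind the Mason--Stothers theorem \cite{Mason}, a theorem that Monsky \cite{Monsky} applied to syzygy gaps. The substance of the paper is the case of four variables. There we use the product of Koszul cycles to attach Pfaffians to the syzygies of low degree. This construction is inspired by the structure theory in codimension three of Buchsbaum and Eisenbud \cite{BE}; see Christensen, Veliche and Weyman \cite{CVW} for almost complete intersections. We then differentiate the Pfaffians. By symmetry, each differentiation must produce a larger non-zero Pfaffian, while a count of degrees limits how large they can become.

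Section 2 contains the algebraic tools. In Section 3 we prove the bound in three variables, Theorem \ref{thm:three}, and show that it is sharp. Section 4 contains the proof of the main result, Theorem \ref{thm:four}. In Section 5 we classify the Schur polynomials with asymptotically maximal rank for $n=3,4$, and give applications to Hilbert--Kunz functions, Grassmannians and inclusion matrices. Section 6 concerns five or more variables.

\section{Algebraic preliminaries}

Let $S=\kk[x_1,\dots,x_n]$ with $n\geq3$. The Hilbert function of $A$ is symmetric and unimodal. Hence maximal rank of \eqref{eq:mult} means injectivity when $2i+k\leq s$ and surjectivity when $2i+k\geq s$. Under the perfect pairings $A_j\times A_{s-j}\to A_s$, the map \eqref{eq:mult} is the transpose of
\begin{equation}\label{eq:dual}
\cdot f:A_{s-i-k}\to A_{s-i}.
\end{equation}
Replacing $i$ by $s-i-k$ changes the sign of $2i+k-s$, so it is enough to study injectivity.

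From now until the end of Section 4, $f$ is an irreducible symmetric form of degree $k$. We let $R=S/(f)$ and write $F$ for the fraction field of $R$. The variables are non-zero in $R$. In this ring we put
\[
z_i=x_i^d,\qquad z_I=\prod_{i\in I}z_i,\qquad z=z_1\cdots z_n.
\]

Let $e_1,\dots,e_n$ be the standard basis of $\kk^n$, and let $\partial$ be the $R$-linear graded derivation of $R\otimes\bigwedge\kk^n$ with $\partial e_i=1$. We realize the Koszul complex of $z_1,\dots,z_n$ as the differential graded subalgebra
\[
K_j=\bigoplus_{|I|=j}z_IR\,e_I\ \subseteq\ R\otimes\textstyle\bigwedge^j\kk^n.
\]
The degree of an element is the degree of its coefficients in $R$. Thus $K_j$ vanishes in degrees less than $jd$. The module of $1$-cycles, or syzygies, is
\[
Z=\{(u_1,\dots,u_n)\mid u_i\in z_iR,\ u_1+\cdots+u_n=0\}.
\]

\begin{lemma}\label{lem:koszul}
We have $H_j(K)=0$ for $j\geq2$. The kernel of \eqref{eq:mult} is a quotient of $Z_{i+k}$.
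\end{lemma}

\begin{proof}
Since $x_1^d,\dots,x_n^d$ is a regular sequence in $S$, we have $H_j(K)=\mathrm{Tor}_j^S(A,R)$. Resolving $R$ instead of $A$ shows that this is also the homology of the two-term complex $\cdot f:A(-k)\to A$.
\end{proof}

Two kinds of operators act on $K$. The symmetric group $S_n$ permutes the variables and the $e_i$ simultaneously. On $F^n$, and hence on $Z$, this action is given by $(\sigma u)_{\sigma(i)}=\sigma(u_i)$. Next, the derivations
\[
\xi_{ij}=x_ix_j\left(\frac{\partial f}{\partial x_j}\frac{\partial}{\partial x_i}-\frac{\partial f}{\partial x_i}\frac{\partial}{\partial x_j}\right)
\]
annihilate $f$, so they act on $R$ and on $F$. They raise degrees by $k$ and preserve each ideal $z_IR$. Acting on coefficients, they therefore define derivations of $K$ that commute with $\partial$. In particular, $\xi_{ij}Z_m\subseteq Z_{m+k}$.

\begin{lemma}\label{lem:line}
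Let $L\subseteq F^n$ be a one-dimensional $F$-subspace that is stable under $S_n$. Suppose that $L$ contains a non-zero vector $q$ with $\xi_{ij}q\in L$ for all $i,j$. Then $L$ is spanned by $(1,\dots,1)$.
\end{lemma}

\begin{proof}
The form $f$ involves $x_n$. Hence $x_1,\dots,x_{n-1}$ is a transcendence basis of $F$, and $\partial f/\partial x_n\neq0$ in $F$. For $i<n$, the derivation $\xi_{in}$ is a non-zero multiple of the $i$th partial derivative with respect to this basis. An element killed by all the $\xi_{ij}$ is thus algebraic over $\kk$, and so lies in $\kk$.

Each $\xi_{ij}q$ is proportional to $q$. The $\xi_{ij}$ therefore kill the ratios of the non-zero entries of $q$, so $L$ is spanned by a vector in $\kk^n$. The line $L\cap\kk^n$ is stable under $S_n$. For $n\geq3$, the only such line is the one spanned by $(1,\dots,1)$.
\end{proof}

The ring $R$ need not be normal, and the $z_i$ may have common components. We therefore measure divisibility by valuations. Let $\mathcal V$ be the set of discrete valuations of $F$ given by the height one primes of the normalization $\widetilde R$.

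\begin{lemma}\label{lem:val}
For each $\nu\in\mathcal V$, at most two of the numbers $\nu(z_i)$ are non-zero. If $a,b\in R$ are non-zero homogeneous elements with $\nu(a)\geq\nu(b)$ for all $\nu\in\mathcal V$, then $\deg a\geq\deg b$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the prime that defines $\nu$. The ring $\widetilde R/\mathfrak p$ has dimension $n-2$ and is finite over $R/(\mathfrak p\cap R)$. The latter is generated by the variables outside $\mathfrak p$, so there are at least $n-2$ of these.

In the second statement, $a/b$ lies in $\widetilde R$. Thus $a^N+c_1a^{N-1}b+\cdots+c_Nb^N=0$ for some $c_j\in R$, and we may take $c_j$ homogeneous of degree $j(\deg a-\deg b)$. Some $c_j$ is non-zero, so $\deg a\geq\deg b$.
\end{proof}

\section{Three variables}

Let $n=3$. In this case two syzygies of low degree are proportional.

\begin{lemma}\label{lem:wedge}
If $u\in Z_m$, $v\in Z_{m'}$ and $m+m'<3d$, then $u\wedge v=0$.
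\end{lemma}

\begin{proof}
The element $u\wedge v$ is a $2$-cycle, and hence a boundary by Lemma \ref{lem:koszul}. But $K_3$ vanishes in degree $m+m'$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $f$ be an irreducible symmetric form of degree $k$ in three variables. Then $Z_m=0$ when $2m+k<3d$. Consequently, $\cdot f:A_i\to A_{i+k}$ has maximal rank whenever $|2i+k-s|\geq2k-2$.
\end{theorem}

\begin{proof}
Suppose that $2m+k<3d$ and that $u\in Z_m$ is non-zero. By Lemma \ref{lem:wedge}, the line $Fu$ contains every $\sigma u$ and every $\xi_{ij}u$. Lemma \ref{lem:line} gives $u_1=u_2=u_3$. Since the entries sum to zero, this forces $u=0$, a contradiction.

For $m=i+k$, the inequality $2m+k<3d$ reads $2i+k-s\leq2-2k$. The last statement now follows from Lemma \ref{lem:koszul} and \eqref{eq:dual}.
\end{proof}

\begin{example}
The bound is sharp for every $k\geq2$ and infinitely many $d$. Let $f=x_1^k+x_2^k+x_3^k$ and $d=k(2a+1)$. Setting $y_j=x_j^k$ embeds $B=\kk[y_1,y_2,y_3]/(y_1^{2a+1},y_2^{2a+1},y_3^{2a+1})$ in $A$. Since $\dim B_{3a}>\dim B_{3a+1}$, multiplication by $f$ is not injective in degree $i=3ak$. In this degree $2i+k-s=3-2k<0$.
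\end{example}

\section{Four variables}

Let $n=4$. The Koszul relations among the $z_i$ have degree $2d$, and our goal is to show that no syzygy has much smaller degree. The wedge product of two syzygies of degree below $2d$ need not vanish. However, it is a boundary in a unique way, and we work with the element that bounds it.

\subsection{A pairing on syzygies}

For $m<2d$, put
\[
U_m=Z_0\oplus Z_1\oplus\cdots\oplus Z_m.
\]
If $u,v\in U_m$, then $u\wedge v$ is a $2$-cycle whose components have degree less than $4d$. In those degrees $K_4$ vanishes. By Lemma \ref{lem:koszul}, there is therefore a unique element $b(u,v)\in(K_3)_{<4d}$ with
\[
\partial b(u,v)=u\wedge v.
\]
By uniqueness, $b$ is $\kk$-bilinear and alternating, respects degrees, and does not depend on $m$.

Let $\varepsilon_i=(-1)^{i-1}e_{\{1,2,3,4\}\setminus\{i\}}$, and define $\alpha_i$ and $\beta_i$ by
\[
u=\sum_{i=1}^4\alpha_i(u)e_i,\qquad b(u,v)=\sum_{i=1}^4\beta_i(u,v)\varepsilon_i.
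\]
By the definition of $K$,
\begin{equation}\label{eq:div}
\alpha_i(u)\in z_iR,\qquad \beta_i(u,v)\in(z/z_i)R.
\end{equation}
We regard $\alpha_i$ and $\beta_i$ as elements of degree one and two in the exterior algebra of the $F$-vector space $E=\mathrm{Hom}_\kk(U_m,F)$. Note that they are forms on $U_m$ itself. We do not pass to the $F$-span of $U_m$ in $F^4$.

Let $\{i,j,a,c\}=\{1,2,3,4\}$. The basis vector $e_a\wedge e_c$ occurs only in $\partial\varepsilon_i$ and $\partial\varepsilon_j$. The two signs are opposite, since $\sum_l\varepsilon_l=\partial(e_1\wedge\cdots\wedge e_4)$ is a cycle. The equations $\partial u=0$ and $\partial b(u,v)=u\wedge v$ thus become
\begin{equation}\label{eq:rel}
\alpha_1+\alpha_2+\alpha_3+\alpha_4=0,\qquad \beta_i-\beta_j=\pm\,\alpha_a\wedge\alpha_c.
\end{equation}

\begin{definition}
For $r\geq1$ and $1\leq i\leq4$, define an alternating $r$-form on $U_m$ by
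\[
P_{r,i}=
\begin{cases}
\beta_i^{\,t} & \text{if } r=2t,\\
\alpha_i\wedge\beta_j^{\,t}\quad(j\neq i) & \text{if } r=2t+1.
\end{cases}
\]
Write $P_r=(P_{r,1},\dots,P_{r,4})$, a form with values in $R^4$. When $U_m\neq0$, let $r(m)$ be the largest $r$ such that $P_r$ is non-zero on $U_m$.
\end{definition}

The odd case does not depend on the choice of $j$, since by \eqref{eq:rel} the difference $\beta_j-\beta_{j'}$ is a multiple of $\alpha_i$ when $j,j'\neq i$. Up to a factor $t!$, the values of the $P_{r,i}$ are Pfaffians and bordered Pfaffians. As $P_1(u)=u$, we have $r(m)\geq1$. Clearly $r(m)$ is weakly increasing in $m$.

For the rest of the section, whenever $r(m)$ appears we assume that $m<2d$ and $U_m\neq0$.

\subsection{The largest Pfaffians}

The following lemma supplies the line that, in three variables, was spanned by the syzygies themselves.

\begin{lemma}\label{lem:top}
The values of $P_{r(m)}$ on $U_m$ span a one-dimensional subspace $L_m$ of $F^4$.
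\end{lemma}

\begin{proof}
Let $W\subseteq E$ be the span of the $\alpha_i$, and consider
\[
T=\left(\textstyle\bigwedge W\right)\wedge\exp(\beta_4)\ \subseteq\ \textstyle\bigwedge E.
\]
For $\{i,a,c\}=\{1,2,3\}$, the relations \eqref{eq:rel} give
\begin{align*}
\exp(\beta_i)&=(1\pm\alpha_a\wedge\alpha_c)\wedge\exp(\beta_4),\\
\alpha_4\wedge\exp(\beta_1)&=(\alpha_4\pm\alpha_1\wedge\alpha_2\wedge\alpha_3)\wedge\exp(\beta_4).
\end{align*}
Hence $T$ is spanned by the elements $\exp(\beta_i)$ and $\alpha_i\wedge\exp(\beta_j)$, where $1\leq i\leq4$ and $j\neq i$. Their components of positive degree are the $P_{r,i}$, up to non-zero rational factors. So $r(m)$ is the largest degree in which some element of $T$ has a non-zero component.

We next put $\beta_4$ in a normal form. Its image in $\bigwedge^2(E/W)$ can be written as $\sum_a\varphi_a\wedge\psi_a$, where the elements $\varphi_a,\psi_a\in E$ are linearly independent modulo $W$. Choose a complement $C$ in $E$ to the span of $W$ and these elements. The difference $\beta_4-\sum_a\varphi_a\wedge\psi_a$ lies in $E\wedge W$. Its terms in $\varphi_a\wedge W$ and $\psi_a\wedge W$ can be absorbed by adding elements of $W$ to $\psi_a$ and $\varphi_a$, which only introduces terms in $\bigwedge^2W$. Writing the part in $C\wedge W\cong C\otimes W$ with as few terms as possible, we get
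\[
\beta_4=\sum_a\varphi_a\wedge\psi_a+\sum_{c=1}^{g}\chi_c\wedge\omega_c+\gamma,\qquad\gamma\in\textstyle\bigwedge^2W,
\]
where $\chi_1,\dots,\chi_g\in C$ are independent and $\omega_1,\dots,\omega_g$ is part of a basis $\omega_1,\dots,\omega_h$ of $W$.

The elements $\varphi_a$, $\psi_a$, $\chi_c$ and $\omega_1,\dots,\omega_h$ form a basis of a subspace $E'$ of $E$, and $T\subseteq\bigwedge E'$. Moreover, $T$ contains
\begin{multline*}
\omega_{g+1}\wedge\cdots\wedge\omega_h\wedge\exp(-\gamma)\wedge\exp(\beta_4)\\
=\omega_{g+1}\wedge\cdots\wedge\omega_h\wedge\prod_a(1+\varphi_a\wedge\psi_a)\wedge\prod_{c=1}^g(1+\chi_c\wedge\omega_c).
\end{multline*}
The top component of this element is, up to sign, the product of all the basis vectors of $E'$. Hence $r(m)=\dim E'$, and the four forms $P_{r(m),i}$ lie in the one-dimensional space $\bigwedge^{r(m)}E'$. Write $P_{r(m),i}=q_i\Omega$ for a generator $\Omega$ of this space. Then the values of $P_{r(m)}$ span the line through $(q_1,\dots,q_4)$.
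\end{proof}

We now use that the Pfaffians are divisible by a high power of $z$.

\begin{lemma}\label{lem:degree}
We have $r(m)(2d-m)\leq d$. Moreover, $L_m$ is not spanned by $(1,1,1,1)$.
\end{lemma}

\begin{proof}
Let $r=r(m)$ and $t=\lfloor r/2\rfloor$. Choose $r$ homogeneous elements of $U_m$ on which $P_r$ has a non-zero value $q=(q_1,\dots,q_4)$. The $q_i$ are homogeneous elements of $R$ of degree at most $rm$. We claim that for every $\nu\in\mathcal V$ and every $i$,
\begin{equation}\label{eq:order}
\nu(q_i)\geq
\begin{cases}
t\,\nu(z)-\nu(z_i) & \text{if $r$ is even},\\
t\,\nu(z)+\nu(z_i) & \text{if $r$ is odd}.
\end{cases}
\end{equation}
By Lemma \ref{lem:val}, there is an index $j\neq i$ with $\nu(z_j)=0$. By \eqref{eq:div}, the values of $\beta_j$ on $U_m$ then have valuation at least $\nu(z)$. This proves the claim for odd $r$, where $P_{r,i}=\alpha_i\wedge\beta_j^{\,t}$. For even $r$, let $a$ and $c$ be the two remaining indices. By \eqref{eq:rel},
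\[
P_{r,i}=\beta_j^{\,t}\pm t\,\alpha_a\wedge\alpha_c\wedge\beta_j^{\,t-1}.
\]
The values of $\alpha_a\wedge\alpha_c$ have valuation at least $\nu(z_az_c)=\nu(z)-\nu(z_i)$, and the claim follows.

Choose $i$ with $q_i\neq0$. Apply Lemma \ref{lem:val} to $z_iq_i$ and $z^t$ if $r$ is even, and to $q_i$ and $z_iz^t$ if $r$ is odd. In both cases we get $rm\geq\deg q_i\geq2dr-d$. This is the first statement.

Suppose now that $q_1=q_2=q_3=q_4$. Then for each $\nu$ we are free to choose the index $i$ in \eqref{eq:order}. If $r$ is even, choose it with $\nu(z_i)=0$. If $r$ is odd, choose it with $\nu(z_i)\geq\nu(z)/2$, which is possible since at most two of the $\nu(z_i)$ are non-zero. In both cases $\nu(q_1^2)\geq\nu(z^r)$. Lemma \ref{lem:val} gives $2rm\geq4dr$, which contradicts $m<2d$.
\end{proof}

\subsection{Differentiating the Pfaffians}

So far we have used neither the derivations nor the action of $S_4$. Together they force $r(m)$ to grow.

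\begin{proposition}\label{prop:growth}
If $U_m\neq0$ and $m+k<2d$, then $r(m+k)>r(m)$.
\end{proposition}

\begin{proof}
Suppose that $r(m+k)=r(m)=r$. Since $U_m\subseteq U_{m+k}$, Lemma \ref{lem:top} gives $L_{m+k}=L_m$.

Let $\xi$ be one of the $\xi_{ij}$, and let $u,v\in U_m$. Then $\xi u,\xi v\in U_{m+k}$. The element $\xi b(u,v)$ lies in $(K_3)_{<4d}$, and its boundary is $\xi u\wedge v+u\wedge\xi v$. By uniqueness,
\[
\xi b(u,v)=b(\xi u,v)+b(u,\xi v).
\]
Thus the $\beta_i$ satisfy the Leibniz rule. So do the $\alpha_i$, and hence all their wedge products. For $v_1,\dots,v_r\in U_m$ we obtain
\[
\xi P_r(v_1,\dots,v_r)=\sum_{l=1}^rP_r(v_1,\dots,\xi v_l,\dots,v_r)\in L_{m+k}=L_m.
\]

Next, let $\sigma\in S_4$. Uniqueness gives $\sigma b(u,v)=b(\sigma u,\sigma v)$. Since $\sigma\varepsilon_i=\mathrm{sgn}(\sigma)\,\varepsilon_{\sigma(i)}$, it follows that
\[
\sigma P_r(v_1,\dots,v_r)=\mathrm{sgn}(\sigma)^{\lfloor r/2\rfloor}P_r(\sigma v_1,\dots,\sigma v_r).
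\]
Hence $L_m$ is stable under $S_4$. By Lemma \ref{lem:line} it is spanned by $(1,1,1,1)$, contradicting Lemma \ref{lem:degree}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:four}
Let $f$ be an irreducible symmetric form of degree $k$ in four variables. Then $Z_m=0$ when $m\leq2d-2\sqrt{kd}$. Consequently, $\cdot f:A_i\to A_{i+k}$ has maximal rank whenever
\[
|2i+k-s|\geq4\sqrt{kd}+k-4.
\]
\end{theorem}

\begin{proof}
Suppose that $Z_m\neq0$ and that $w=2d-m$ is positive. Let $j=\lceil w/(2k)\rceil-1$, so that $0\leq jk<w/2$. Applying Proposition \ref{prop:growth} $j$ times gives
\[
r(m+jk)\geq j+1\geq\frac{w}{2k}.
\]
By Lemma \ref{lem:degree},
\[
d\geq r(m+jk)\,(w-jk)>\frac{w}{2k}\cdot\frac w2.
\]
Hence $w<2\sqrt{kd}$, which proves the first statement.

Since $s=4d-4$, the inequality $i+k\leq2d-2\sqrt{kd}$ is equivalent to $2i+k-s\leq-(4\sqrt{kd}+k-4)$. The second statement follows from Lemma \ref{lem:koszul} and \eqref{eq:dual}.
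\end{proof}

\section{Schur polynomials and other applications}

Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be a non-zero partition, and let
\[
s_\lambda=\det\bigl(x_i^{\lambda_j+n-j}\bigr)\big/\det\bigl(x_i^{n-j}\bigr)
\]
be the Schur polynomial. Dvornicich and Zannier \cite[Theorem 3.1]{DZ} proved that for $n\geq3$ it is irreducible if and only if
\begin{equation}\label{eq:irred}
\lambda_n=0\quad\text{and}\quad\gcd(\lambda_1+n-1,\lambda_2+n-2,\dots,\lambda_{n-1}+1)=1.
\end{equation}
It is shown in \cite[Proposition 4.8]{JL} that a reducible Schur polynomial is not a maximal rank element when $d$ is large. We need to know in how many degrees it fails.

\begin{lemma}\label{lem:obstruction}
Let $f$ be any form of degree $k$. Suppose that there is a graded surjection from $A/(f)$ onto $\kk[y_1,\dots,y_c]/(y_1^d,\dots,y_c^d)$. Then \eqref{eq:mult} is neither injective nor surjective for
\[
(n-c)(d-1)\leq i\leq c(d-1)-k.
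\]
\end{lemma}

\begin{proof}
The algebra $A/(f)$ is non-zero in every degree from $0$ to $c(d-1)$. Both $i+k$ and $s-i$ lie in this range, so neither \eqref{eq:mult} nor its transpose \eqref{eq:dual} is surjective.
\end{proof}

If this holds for all $d$ with some $c>n/2$, then $f$ does not have asymptotically maximal rank. The example $f=x_1-x_2$, with $c=n-1$, shows that symmetry cannot be omitted from Theorems \ref{thm:three} and \ref{thm:four}.

\begin{theorem}\label{thm:schur}
Let $n=3$ or $n=4$. The Schur polynomial $s_\lambda$ has asymptotically maximal rank if and only if it is irreducible, that is, if and only if \eqref{eq:irred} holds.
\end{theorem}

\begin{proof}
If $s_\lambda$ is irreducible, apply Theorem \ref{thm:three} or Theorem \ref{thm:four}. If $\lambda_n>0$, then $x_1$ divides $s_\lambda$. If $\lambda_n=0$ and the greatest common divisor in \eqref{eq:irred} is $g>1$, then $x_1^g-x_2^g$ divides the numerator of $s_\lambda$. Hence $x_1-\zeta x_2$ divides $s_\lambda$ for a primitive $g$th root of unity $\zeta$. In both of these cases, Lemma \ref{lem:obstruction} applies with $c=n-1$.
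\end{proof}

The next result bounds the total amount by which maximal rank can fail.

\begin{corollary}\label{cor:length}
Let $f$ be an irreducible symmetric form of degree $k$. As $d\to\infty$,
\[
\dim_\kk A/(f)=
\begin{cases}
\frac34kd^2+O(1) & \text{if } n=3,\\[2pt]
\frac23kd^3+O(d^2) & \text{if } n=4,
\end{cases}
\]
where the implied constants depend only on $k$.
\end{corollary}

\begin{proof}
Let $a_j=\dim A_j$, and let $\delta_i$ be the difference between $\min(a_i,a_{i+k})$ and the rank of \eqref{eq:mult}. Then
\[
\dim_\kk A/(f)=\sum_j\max(0,a_j-a_{j-k})+\sum_i\delta_i.
\]
The first sum telescopes to a sum of $k$ consecutive values $a_j$ with $|j-s/2|\leq k/2$. Expanding $(1-t^d)^n/(1-t)^n$ shows that each of them is $\frac34d^2+O(1)$ for $n=3$, and $\frac23d^3+O(d)$ for $n=4$.

By \eqref{eq:dual} and Lemma \ref{lem:koszul}, the second sum is at most $2\sum_{m\leq(s+k)/2}\dim Z_m$. Only the last $w$ terms of this sum can be non-zero, where $w=O(1)$ for $n=3$ and $w=O(\sqrt d)$ for $n=4$. Since $R$ is a domain, $Z/x_1Z$ embeds in $K_1/x_1K_1\cong(R/x_1R)(-d)^n$. Here $R/x_1R$ is a hypersurface ring of degree $k$ in $n-1$ variables. Hence $\dim Z_m-\dim Z_{m-1}=O(d^{n-3})$ in the range considered, and the second sum is $O(w^2d^{n-3})$.
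\end{proof}

The bounds also give a Lefschetz theorem for Schubert classes.

\begin{corollary}
Let $n=3$ or $n=4$, and let $G$ be the Grassmannian of $n$-planes in $\mathbb C^d$. Let $\lambda$ be a partition of $k$ satisfying \eqref{eq:irred}. Cup product with the Schubert class $\sigma_\lambda$,
\[
H^{2j}(G;\mathbb C)\to H^{2j+2k}(G;\mathbb C),
\]
has maximal rank whenever $|2j+k-\dim_{\mathbb C}G|$ is at least the right-hand side of \eqref{eq:window}.
\end{corollary}

\begin{proof}
The map $\sigma_\mu\mapsto\det(x_a^{\mu_c+n-c})$ identifies $H^{2j}(G;\mathbb C)$ with the alternating elements of $A_i$, where $i=j+\binom n2$. It turns cup product with $\sigma_\lambda$ into multiplication by $s_\lambda$. We have $2i+k-s=2j+k-\dim_{\mathbb C}G$. Finally, an injective or surjective map of $S_n$-modules remains so on each isotypic component.
\end{proof}

The partition $(k,0,\dots,0)$ always satisfies \eqref{eq:irred}. As noted in \cite[Section 7]{JL}, multiplication by the corresponding polynomial $h_k$ is given by the inclusion matrix between the multisubsets of sizes $i$ and $i+k$ of the multiset with $n$ letters, each repeated $d-1$ times. For three and four letters, these matrices therefore have full rank in the range \eqref{eq:window}.

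\section{Outlook and further observations}

We do not know whether the square root in Theorem \ref{thm:four} is needed.

\begin{question}
Let $f$ be an irreducible symmetric form in four variables. Is the number of degrees in which $f$ fails to have maximal rank bounded independently of $d$?
\end{question}

In more variables a second obstruction appears. If $\lambda$ has more than $c$ non-zero parts, then $s_\lambda$ vanishes when $x_{c+1}=\cdots=x_n=0$. By Lemma \ref{lem:obstruction}, a Schur polynomial with asymptotically maximal rank has at most $\lfloor n/2\rfloor+1$ non-zero parts. For $n=3,4$ this already follows from \eqref{eq:irred}. For $n\geq5$ it excludes the elementary symmetric polynomial of degree $n-1$, which is irreducible. This agrees with the computations reported in \cite[Section 7]{JL}.

\begin{question}
Let $n\geq5$. Does every irreducible symmetric form with $f(1,0,\dots,0)\neq0$ have asymptotically maximal rank? In particular, does $h_k$?
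\end{question}

The method of Section 4 does not answer this. Syzygies of degree up to about $nd/2$ are now relevant, whereas $b(u,v)$ is unique only in degrees below $4d$.

We end with a sufficient condition of a different kind, which holds in any number of variables and leaves no exceptional degrees. The symmetric forms satisfying it are Zariski dense among the symmetric forms of degree $k$. The proof uses an integral form of the $\mathfrak{sl}_2$-action from \cite{Watanabe}.

\begin{proposition}
Let $f$ be a form of degree $k$ with integer coefficients. Suppose that $f\equiv(x_1+\cdots+x_n)^k\pmod p$ for some prime $p\geq2k$. Then $f$ is a maximal rank element on $A$ for every $d$.
\end{proposition}

\begin{proof}
We may work over $\mathbb Q$. Let $X$ be multiplication by $\ell=x_1+\cdots+x_n$, and let $Y=\sum_j\bigl((d-1)\partial_{x_j}-x_j\partial_{x_j}^2\bigr)$. These operators generate an action of $\mathfrak{sl}_2$ on $A$ in which $A_i$ has weight $2i-s$. Let $\Lambda$ be the $\mathbb Z_{(p)}$-span of the elements $\prod_jx_j^{a_j}/a_j!$ with $0\leq a_j<d$. It is stable under the variables and under $X^{(m)}=X^m/m!$ and $Y^{(m)}=Y^m/m!$.

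Suppose that $\mu=s-2i\geq k$ and that $f$ kills a non-zero $v\in A_i$. Scale $v$ so that it lies in $\Lambda$ but not in $p\Lambda$. Write $f=\ell^k-pg$, so that $\ell^{kj}v=p^jg^jv$ for all $j$. For $m\geq k$ and $j=\lfloor m/k\rfloor$, the exponent of $p$ in $m!$ is at most
\[
\frac{m-1}{p-1}\leq\frac{k(j+1)-2}{2k-1}<j.
\]
Hence $X^{(m)}v\in p\Lambda$ for all $m\geq k$.

The Weyl element $\tau=\exp(X)\exp(-Y)\exp(X)$ is an automorphism of $\Lambda$, and $\tau v$ has weight $\mu$. Taking components of weight $\mu$ in $\exp(-X)\tau v=\exp(-Y)\exp(X)v$ gives
\[
\tau v=\sum_{j\geq0}(-1)^jY^{(j)}X^{(\mu+j)}v\in p\Lambda.
\]
This contradicts the choice of $v$. So \eqref{eq:mult} is injective whenever $2i+k\leq s$, and \eqref{eq:dual} gives the remaining degrees.
\end{proof}

\end{document}
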